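\documentclass[12pt,reqno]{amsart}
\usepackage[totalwidth=440pt,totalheight=640pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\hfill$\triangle$\end{rem}}

\newcommand{\cB}{{\mathscr B}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cQ}{{\mathscr Q}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ob}{\mathbf{ob}}
\newcommand{\Dder}{\operatorname{\mathscr{D}\!\mathit{er}}}
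\newcommand{\Out}{\operatorname{\mathscr{O}\!\mathit{ut}}}
\newcommand{\cHom}{\operatorname{\mathscr{H}\!\mathit{om}}}

\begin{document}

\begin{center}
{\Large\bf Lie algebroid extensions \\[5pt] as solutions of a linear equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip{\small
\begin{quote}{\sc Abstract.} We give a short proof of the obstruction and classification theorem for extensions $0\to\cL\to\cE\to\cQ\to0$ of Lie algebroids. The brackets on $\cL\oplus\cQ$ compatible with a given outer action form a torsor under a sheaf of abelian groups, even when $\cL$ is not abelian, and the Jacobiator is an affine map on this torsor. The extension problem thus becomes one inhomogeneous linear equation, from which both the obstruction and the classification are read off. The proof works on any ringed space over a field, in any characteristic, and with no finiteness condition on $\cL$.
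\end{quote}}

{\renewcommand{\thefootnote}{}\footnotetext{\noindent
{\em Mathematics Subject Classification:} 14F40, 17B56, 55N30\\
{\em Keywords:} nonabelian extensions, Lie algebroids, torsors, hypercohomology}}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Fix a field $\Bbbk$ and a topological space $X$ with a sheaf $\cO_X$ of commutative $\Bbbk$-algebras, for instance a scheme over $\Bbbk$ or a complex manifold. Let $\cQ$ be a Lie algebroid on $X$ which is locally free of finite rank, and let $\cL$ be a sheaf of Lie $\cO_X$-algebras. By an extension of $\cQ$ by $\cL$ we mean an exact sequence of Lie algebroids
\[
0\to\cL\to\cE\to\cQ\to0 .
\]
An equivalence of extensions is a morphism of the middle terms inducing the identity on $\cL$ and on $\cQ$. The adjoint action of $\cE$ on $\cL$ descends to a morphism $\alpha\colon\cQ\to\Out(\cL)$ into the outer derivations, and we say that the extension \emph{induces} $\alpha$.

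The extension problem starts from $\alpha$ and asks for the extensions inducing it. Any $\alpha$ makes the centre $Z(\cL)$ a $\cQ$-module, and the answer involves the groups
\[
\HH^n(\cQ;Z(\cL))^{(1)}=\HH^n\bigl(X,\sigma^{\ge1}(Z(\cL)\otimes\Lambda^\bullet\cQ^\ast)\bigr),
\]
where $\sigma^{\ge1}$ deletes the degree zero term of the Chevalley-Eilenberg-de Rham complex.

For Lie algebras the problem was solved by Mori and Hochschild \cite{Mori,Hoch}, and for smooth Lie algebroids by Mackenzie \cite[Ch.~7]{Mack}. Bruzzo, Mencattini, Rubtsov and Tortella \cite{BMRT} treated the holomorphic case. They build a \v Cech cocycle with three components out of local connections and curvatures, and check by computation that it is closed and that its class is independent of the choices. Aldrovandi, Bruzzo and Rubtsov \cite{ABR} treated noetherian separated schemes. They obtain the obstruction from free Lie algebroids and a resolution over the enveloping algebra, and then reduce the classification to the abelian case by means of a product of extensions and \v Cech cochains.

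The purpose of this paper is to prove the theorem without any of these tools.

\begin{thm}\label{main}
Every morphism of Lie algebroids $\alpha\colon\cQ\to\Out(\cL)$ determines a class
$\ob(\alpha)\in\HH^3(\cQ;Z(\cL))^{(1)}$, which vanishes if and only if some extension of $\cQ$ by $\cL$ induces $\alpha$. When it vanishes, the equivalence classes of the extensions inducing $\alpha$ form a torsor over $\HH^2(\cQ;Z(\cL))^{(1)}$.
\end{thm}

Taking $X$ to be a noetherian separated scheme and $\cL$ finitely generated gives \cite[Thm.~1.1]{ABR}.

\begin{remark}
The statement in \cite{ABR} is worded in terms of the action of $\cQ$ on $Z(\cL)$. What has to be prescribed is $\alpha$ itself, as is done in \cite[\S5.2]{ABR} and in \cite{BMRT}. Indeed, over a point let $\cL$ have basis $h,e_1,e_2$, with $\{h,e_i\}=e_i$ and $\{e_1,e_2\}=0$. Then $Z(\cL)=0$, while the derivation $D$ that fixes $e_1$ and kills $h$ and $e_2$ is outer. So $\cL\oplus\Bbbk$ and $\cL\rtimes_D\Bbbk$ are inequivalent extensions with the same action on the centre, although $\HH^2$ vanishes.
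\end{remark}

The proof rests on one observation. In terms of connections and curvatures the problem looks nonlinear, because a change of splitting $\phi\colon\cQ\to\cL$ adds to the curvature a term quadratic in $\phi$. However, the changes of splitting form a \emph{commutative} group, whatever the bracket of $\cL$ may be. Together with the central $2$-forms, they act transitively on the candidate brackets on $\cL\oplus\cQ$. These brackets therefore form a torsor under an abelian sheaf, and the quadratic term never has to be written down. This sheaf is the degree two term of a complex quasi-isomorphic to the truncated de Rham complex. In an injective resolution of that complex, the extensions are the solutions of a linear equation $\partial p=c$, taken modulo coboundaries, and both parts of the theorem follow at once.

The linearization is what we believe to be new; the other ingredients have precedents. The local facts in Section \ref{brackets} are a coordinate-free form of classical ones \cite{Mori,Hoch,Mack,BMRT}. The closedness of the Jacobiator of an almost Lie algebroid is in \cite[Thm.~3.1]{GX}, and Fr\'egier \cite{Fre} treats changes of splitting as gauge transformations of Maurer-Cartan elements. The description of an extension by its torsor of splittings is used for Picard algebroids by Beilinson and Bernstein \cite[\S2.1]{BB}; see \cite{Tor} for extensions of a general $\cQ$ by $\cO_X$, and \cite{Bre} for an analogous obstruction theory for Courant algebroids. Proposition \ref{linear} is an elementary instance of Deligne's dictionary between complexes and Picard stacks \cite[\S1.4]{Del}. None of these results is assumed below.

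Section \ref{prelim} fixes the notation and states the two facts from sheaf theory that we use. Section \ref{brackets} studies brackets on $\cL\oplus\cQ$. Section \ref{abelian} solves a problem about torsors under abelian sheaves, and Section \ref{nonabelian} shows that the extension problem is a special case of it.

\bigskip
\section{Lie algebroids and hypercohomology}\label{prelim}

Throughout, $u\in\mathscr F$ means that $u$ is a local section of the sheaf $\mathscr F$.

\subsection{Lie algebroids and outer derivations}
A Lie algebroid is an $\cO_X$-module with a $\Bbbk$-bilinear Lie bracket $\{\,,\}$ and an anchor $a$. The anchor is an $\cO_X$-linear, bracket-preserving map to the sheaf $\Theta_X$ of $\Bbbk$-derivations of $\cO_X$, such that $\{x,fy\}=f\{x,y\}+a(x)(f)\,y$. Morphisms are $\cO_X$-linear and respect brackets and anchors. We do not ask for coherence. On a noetherian scheme an extension of coherent modules is coherent, so this does not enlarge the set of extensions considered in \cite{ABR}.

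A section of $\Dder(\cL)$ is a $\Bbbk$-linear derivation $D$ of the bracket of $\cL$, together with a symbol $\theta\in\Theta_X$ such that $D(f\ell)=fD\ell+\theta(f)\ell$. This is a Lie algebroid, with the commutator as bracket and the symbol as anchor. The map $\ad\colon\cL\to\Dder(\cL)$ has kernel $Z(\cL)$, and its image is an ideal since $[D,\ad\ell]=\ad(D\ell)$. One sets $\Out(\cL)=\Dder(\cL)/\ad\cL$.

From now on $\alpha\colon\cQ\to\Out(\cL)$ is fixed. Derivations preserve the centre and inner ones annihilate it, so $\alpha$ gives an action $x\cdot z$ of $\cQ$ on $Z(\cL)$. The sheaves
\[
\Omega^n=\cHom_{\cO_X}(\Lambda^n\cQ,Z(\cL))\simeq Z(\cL)\otimes\Lambda^n\cQ^\ast
\]
form a complex under the usual differential
\begin{multline*}
d\xi(x_1,\dots,x_{n+1})=\sum_i(-1)^{i-1}x_i\cdot\xi(x_1,\dots,\hat x_i,\dots,x_{n+1})\\
+\sum_{i<j}(-1)^{i+j}\xi(\{x_i,x_j\},x_1,\dots,\hat x_i,\dots,\hat x_j,\dots,x_{n+1}).
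\end{multline*}
Thus $\HH^n(\cQ;Z(\cL))^{(1)}=\HH^n(X,\Omega^{\ge1})$. Since $\cQ$ is locally free of finite rank, $\cO_X$-linear maps from $\cQ$ or $\Lambda^2\cQ$ lift locally through any epimorphism of $\cO_X$-modules.

\subsection{Injective resolutions and torsors}\label{facts}
A torsor under an abelian sheaf is a sheaf of sets, with sections near every point, on which the abelian sheaf acts freely and transitively. We need two textbook facts \cite[Tags 013K, 013P, 02FQ]{Stacks}.
\begin{itemize}
\item[(A)] A complex $\cK^\bullet$ of abelian sheaves in degrees $\ge1$ is a subcomplex of a complex $\cI^\bullet$ of injective sheaves in degrees $\ge1$, with $\cI^\bullet/\cK^\bullet$ exact. By definition, $\HH^n(X,\cK^\bullet)=H^n(\Gamma(X,\cI^\bullet))$. Between two such resolutions there is a morphism extending the identity of $\cK^\bullet$, and it induces the canonical identification of these groups.
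\item[(B)] A torsor under an injective sheaf has a global section, because torsors are classified by $H^1$.
\end{itemize}

\bigskip
\section{Admissible brackets}\label{brackets}

\subsection{The sheaf of admissible brackets}
Let $\cM=\cL\oplus\cQ$ as an $\cO_X$-module, and write $u\mapsto\bar u$ for the projection to $\cQ$.

\begin{defin}
An alternating $\Bbbk$-bilinear operation $b$ on $\cM$, defined over an open set, is \emph{admissible} if
\begin{itemize}
\item[(i)] it extends the bracket of $\cL$, projects to the bracket of $\cQ$, and satisfies the Leibniz rule $b(u,fv)=f\,b(u,v)+a(\bar u)(f)\,v$;
\item[(ii)] $D_u=b(u,-)|_\cL$, with symbol $a(\bar u)$, is a section of $\Dder(\cL)$ lifting $\alpha(\bar u)$;
\item[(iii)] $D_{b(u,v)}=[D_u,D_v]$.
\end{itemize}
The sheaf of admissible brackets is denoted by $\cB$.
\end{defin}

By (i), the map $u\mapsto D_u$ is $\cO_X$-linear and restricts to $\ad$ on $\cL$. Condition (iii) is the Jacobi identity with one argument in $\cL$. So the brackets that make $\cM$ an extension inducing $\alpha$ are exactly the admissible brackets that satisfy the full Jacobi identity.

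For $\phi\in\cHom_{\cO_X}(\cQ,\cL)$ put $g_\phi(u)=u+\phi(\bar u)$. Then $g_\phi g_\psi=g_{\phi+\psi}$, and the $g_\phi$ are precisely the automorphisms of $\cM$ inducing the identity on $\cL$ and $\cQ$. For $b\in\cB$ and $\omega\in\Omega^2$ define
\[
b^\phi(u,v)=g_\phi^{-1}\,b(g_\phi u,g_\phi v),\qquad (b+\omega)(u,v)=b(u,v)+\omega(\bar u,\bar v).
\]
The first operation is a transport of structure, and replaces $D_u$ by $D_u+\ad\phi(\bar u)$. The second leaves $D$ unchanged, and $D$ vanishes on the values of $\omega$. Hence both preserve admissibility. They commute, because $g_\phi$ is the identity on $\cL$ and $\cQ$. So the \emph{abelian} sheaf $\cHom_{\cO_X}(\cQ,\cL)\oplus\Omega^2$ acts on $\cB$.

\begin{lemma}\label{torsor}
\begin{itemize}
\item[(a)] $\cB$ has sections near every point.
\item[(b)] If $b,b'\in\cB$, then locally $b'=b^\phi+\omega$ for some $\phi$ and $\omega$.
\item[(c)] $b^\phi+\omega=b$ if and only if $\phi\in\Omega^1$ and $\omega=-d\phi$.
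\end{itemize}
\end{lemma}

\begin{proof}
(a) Locally, lift $\alpha$ to an $\cO_X$-linear map $\nabla\colon\cQ\to\Dder(\cL)$. As $\alpha$ is a morphism of Lie algebroids, $[\nabla_x,\nabla_y]-\nabla_{\{x,y\}}$ is an alternating $\cO_X$-bilinear form with values in $\ad\cL$. Locally it equals $\ad\rho(x,y)$ for some $\rho\colon\Lambda^2\cQ\to\cL$. For $\ell,m\in\cL$ and $x,y\in\cQ$ set
\begin{equation}\label{formula}
b(\ell+x,m+y)=\{\ell,m\}+\nabla_xm-\nabla_y\ell+\rho(x,y)+\{x,y\}.
\end{equation}
This satisfies (i) and (ii), with $D_{\ell+x}=\ad\ell+\nabla_x$. It satisfies (iii) by the choice of $\rho$ and the identity $[D,\ad\ell]=\ad(D\ell)$.

(b) The difference $D'_u-D_u$ is $\cO_X$-linear in $u$, is inner by (ii), and vanishes for $u\in\cL$. Locally it is therefore $\ad\phi(\bar u)$ for some $\phi$, and after replacing $b$ by $b^\phi$ we have $D'=D$. Now $b'-b$ is $\cO_X$-bilinear and $\cL$-valued by (i), and it vanishes when one argument is in $\cL$. Its values are central, since $D_{b'(u,v)}=[D_u,D_v]=D_{b(u,v)}$. So $b'-b\in\Omega^2$.

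(c) If $b^\phi+\omega=b$, comparing the maps $D$ gives $\ad\circ\,\phi=0$, that is, $\phi\in\Omega^1$. For any $\phi\in\Omega^1$ we have
\[
b^\phi(u,v)=b(u,v)+\bar u\cdot\phi(\bar v)-\bar v\cdot\phi(\bar u)-\phi(\{\bar u,\bar v\}),
\]
which says that $b^\phi=b+d\phi$.
\end{proof}

\subsection{The Jacobiator}
The Jacobiator of $b\in\cB$ is the alternating $\Bbbk$-trilinear map
\[
J(b)(u,v,w)=b(u,b(v,w))+b(v,b(w,u))+b(w,b(u,v)).
\]

\begin{lemma}\label{jacobi}
$J(b)$ descends to a section of $\Omega^3$, and
\[
J(b^\phi+\omega)=J(b)+d\omega,\qquad dJ(b)=0 .
\]
\end{lemma}

\begin{proof}
Write $J$ for $J(b)$ and $\{u,v\}$ for $b(u,v)$. The Leibniz rule gives
\[
J(u,v,fw)-fJ(u,v,w)=\bigl([a(\bar u),a(\bar v)]-a(\{\bar u,\bar v\})\bigr)(f)\,w=0,
\]
so $J$ is $\cO_X$-trilinear. By (iii) it vanishes when one argument is in $\cL$. Its values lie in $\cL$ by the Jacobi identity of $\cQ$, and they are central by (iii) and the Jacobi identity of $\Dder(\cL)$. Thus $J\in\Omega^3$.

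The Jacobiator of $b^\phi$ is the transport of $J$ by $g_\phi$. It equals $J$, because $g_\phi$ is the identity on $\cQ$ and $\cL$. Adding $\omega$ to $b$ adds to $J$ the cyclic sum of $\bar u\cdot\omega(\bar v,\bar w)+\omega(\bar u,\{\bar v,\bar w\})$, which is $d\omega(\bar u,\bar v,\bar w)$.

Finally, let $(i,j,k,l)$ run over the permutations of $(1,2,3,4)$, with sign $\varepsilon$. Then
\[
dJ(\bar u_1,\dots,\bar u_4)=\sum_{j<k<l}\varepsilon\,\{u_i,J(u_j,u_k,u_l)\}-\sum_{i<j,\ k<l}\varepsilon\,J(\{u_i,u_j\},u_k,u_l).
\]
The first sum expands to $N=\sum_{k<l}\varepsilon\,\{u_i,\{u_j,\{u_k,u_l\}\}\}$. In the second, with $w=\{u_i,u_j\}$,
\[
J(w,u_k,u_l)=\{w,\{u_k,u_l\}\}+\{u_k,\{u_l,w\}\}-\{u_l,\{u_k,w\}\}.
\]
Exchanging the pairs $(i,j)$ and $(k,l)$ does not change $\varepsilon$. Hence the terms $\varepsilon\,\{w,\{u_k,u_l\}\}$ cancel in pairs, and the remaining terms add up to $N$. So $dJ=0$.
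\end{proof}

\bigskip
\section{An abelian problem}\label{abelian}

This section involves no Lie algebroids. Let $\cK^1\xrightarrow{\partial}\cK^2\xrightarrow{\partial}\cK^3\to\cdots$ be any complex of abelian sheaves, $\cB$ any $\cK^2$-torsor, and $J\colon\cB\to\cK^3$ a map such that
\begin{equation}\label{affine}
J(b+\kappa)=J(b)+\partial\kappa,\qquad \partial J(b)=0\qquad(b\in\cB,\ \kappa\in\cK^2).
\end{equation}
A \emph{solution} of $(\cB,J)$ is a $\cK^1$-torsor $\cT$ with a map $\tau\colon\cT\to\cB$ such that
\[
\tau(t+\phi)=\tau(t)+\partial\phi,\qquad J(\tau(t))=0\qquad(t\in\cT,\ \phi\in\cK^1).
\]
An isomorphism of solutions is an isomorphism of torsors compatible with the maps $\tau$.

\begin{prop}\label{linear}
The pair $(\cB,J)$ determines a class in $\HH^3(X,\cK^\bullet)$, which vanishes if and only if there is a solution. When it vanishes, the isomorphism classes of solutions form a torsor over $\HH^2(X,\cK^\bullet)$.
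\end{prop}

\begin{proof}
Choose $\cK^\bullet\subset\cI^\bullet$ as in \S\ref{facts}(A), and put $I^n=\Gamma(X,\cI^n)$. The local equivariant maps from a $\cK^n$-torsor to $\cI^n$ form an $\cI^n$-torsor. By (B), every $\cK^n$-torsor therefore embeds equivariantly in $\cI^n$, uniquely up to translation by an element of $I^n$.

Embed $\cB$ in $\cI^2$. By \eqref{affine}, $J(b)-\partial b$ does not depend on $b\in\cB$, and so defines a global section $c\in I^3$. Thus
\[
J(b)=\partial b+c,\qquad \partial c=0 .
\]
We claim that there is a bijection
\begin{equation}\label{bijection}
\{\text{solutions}\}/\text{isomorphism}\ \simeq\ \{p\in I^2\mid\partial p=c\}/\partial I^1 .
\end{equation}
This gives the result: the right-hand side is nonempty exactly when $[c]\in H^3(I^\bullet)$ vanishes, and it is then a torsor over $H^2(I^\bullet)$.

Given a solution $(\cT,\tau)$, embed $\cT$ in $\cI^1$. Then $\partial t-\tau(t)$ does not depend on $t\in\cT$, and so defines $p\in I^2$. We have $\partial p=-\partial\tau(t)=c-J(\tau(t))=c$. Another embedding of $\cT$ changes $p$ by an element of $\partial I^1$. This defines the map from left to right.

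Conversely, given $p$ with $\partial p=c$, put
\[
\cT_p=\{t\in\cI^1\mid\partial t-p\in\cB\},\qquad\tau_p(t)=\partial t-p .
\]
For $b\in\cB$ we have $\partial(p+b)=J(b)\in\cK^3$. Since $\cI^\bullet/\cK^\bullet$ is exact in degree two, locally $p+b\in\partial\cI^1+\cK^2$, so $\cT_p$ has sections near every point. Since it is exact in degree one, a section $s\in\cI^1$ satisfies $\partial s\in\cK^2$ if and only if $s\in\cK^1$. Hence $\cT_p$ is a $\cK^1$-torsor. Moreover $J(\tau_p(t))=-\partial p+c=0$, so $(\cT_p,\tau_p)$ is a solution. Translation by $q\in I^1$ identifies it with $(\cT_{p+\partial q},\tau_{p+\partial q})$.

The first construction, applied to $\cT_p\subset\cI^1$, returns $p$. An embedded solution $\cT$ that gives $p$ is contained in $\cT_p$, hence equal to it, and $\tau=\tau_p$. This proves \eqref{bijection}.

The class $[c]$ and the action of $\HH^2$ do not depend on the choices made. Translating the embedding of $\cB$ by $r\in I^2$ replaces $c$ by $c-\partial r$ and every $p$ by $p-r$. A morphism of resolutions as in (A) carries the embeddings, and with them $c$ and $p$, to corresponding data for the second resolution.
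\end{proof}

\bigskip
\section{Nonabelian extensions}\label{nonabelian}

\subsection{The obstruction class}
We return to the sheaf $\cB$ of admissible brackets. Define
\[
\cK^1=\cHom_{\cO_X}(\cQ,\cL),\qquad
\cK^2=\frac{\cK^1\oplus\Omega^2}{\{(z,-dz)\mid z\in\Omega^1\}},\qquad
\cK^n=\Omega^n\quad(n\ge3).
\]
Writing $\langle\phi,\omega\rangle$ for the class of $(\phi,\omega)$, set
\[
\partial\phi=\langle\phi,0\rangle,\qquad\partial\langle\phi,\omega\rangle=d\omega,\qquad\partial=d\ \text{ in degrees}\ge3 .
\]
This is a complex of abelian sheaves. It contains $\Omega^{\ge1}$ as a subcomplex, via $\omega\mapsto\langle0,\omega\rangle$ in degree two, because $\langle z,0\rangle=\langle0,dz\rangle$ for $z\in\Omega^1$. The quotient is the exact complex $\cK^1/\Omega^1\xrightarrow{\ \mathrm{id}\ }\cK^1/\Omega^1$. Therefore
\begin{equation}\label{qis}
\HH^n(X,\cK^\bullet)=\HH^n(\cQ;Z(\cL))^{(1)} .
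\end{equation}

Lemma \ref{torsor} says that $\cB$ is a $\cK^2$-torsor under $b+\langle\phi,\omega\rangle=b^\phi+\omega$. Lemma \ref{jacobi} says that the Jacobiator $J\colon\cB\to\cK^3$ satisfies \eqref{affine}. So Proposition \ref{linear} applies.

\begin{defin}
The obstruction class $\ob(\alpha)\in\HH^3(\cQ;Z(\cL))^{(1)}$ is the class of the pair $(\cB,J)$.
\end{defin}

\subsection{Classifying extensions}
It remains to recognize the solutions.

\begin{prop}\label{glue}
The equivalence classes of extensions of $\cQ$ by $\cL$ inducing $\alpha$ correspond bijectively to the isomorphism classes of solutions of $(\cB,J)$.
\end{prop}

\begin{proof}
Given an extension $\cE$ inducing $\alpha$, let $\cT$ be the sheaf of local $\cO_X$-module isomorphisms $t\colon\cM\to\cE$ that induce the identity on $\cL$ and $\cQ$. These exist locally because $\cQ$ is locally free, and they form a $\cK^1$-torsor under $t+\phi=t\circ g_\phi$. Let $\tau(t)$ be the pullback by $t$ of the bracket of $\cE$. It is admissible, its Jacobiator is zero, and $\tau(t+\phi)=\tau(t)^\phi=\tau(t)+\partial\phi$. So $(\cT,\tau)$ is a solution.

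Conversely, given a solution, let $\cE$ be the quotient sheaf of $\cT\times\cM$ by the relation $(t+\phi,u)\sim(t,g_\phi u)$. This is an extension of $\cQ$ by $\cL$ as $\cO_X$-modules, and each $t\in\cT$ gives a local isomorphism $u\mapsto[t,u]$ from $\cM$ to $\cE$. Since $\tau(t+\phi)=\tau(t)^\phi$, the brackets $\tau(t)$ glue to a bracket on $\cE$. They are admissible and satisfy the Jacobi identity, so $\cE$ is an extension of Lie algebroids inducing $\alpha$.

Both constructions are functorial. The maps $[t,u]\mapsto t(u)$ and $t\mapsto[t,-]$ show that they are mutually inverse up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{glue}, the extensions inducing $\alpha$ are the solutions of $(\cB,J)$. Apply Proposition \ref{linear} and \eqref{qis}.
\end{proof}

\begin{remark}
If $\cL$ is abelian, then $\cK^\bullet=\Omega^{\ge1}$ and the semidirect product $\cL\rtimes_\alpha\cQ$ induces $\alpha$. So $\ob(\alpha)=0$, and this base point identifies the set of equivalence classes with $\HH^2(\cQ;\cL)^{(1)}$.
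\end{remark}

\begin{remark}
The class $\ob(\alpha)$ recovers the cocycle of \cite{BMRT}. Suppose that on an open cover we are given brackets $b_i$ as in \eqref{formula}, with $b_j-b_i=\langle\phi_{ij},\omega_{ij}\rangle$ on the overlaps. In the \v Cech total complex of $\cI^\bullet$, adding to $c$ the coboundary of $\{b_i\}$ gives $(J(b_i),\,b_j-b_i)$. Subtracting the coboundary of $\{\phi_{ij}\}$ then gives
\[
\bigl(J(b_i),\ \omega_{ij},\ \phi_{jk}-\phi_{ik}+\phi_{ij}\bigr),
\]
which has values in $\Omega^{\ge1}$. Up to sign conventions, this is the triple $(\lambda_i,t_{ij},q_{ijk})$ of \cite[\S3.3]{BMRT}. Here its closedness needs no verification.
\end{remark}

\bigskip
\frenchspacing
\end{document}
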